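\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{nota}[thm]{Notation}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\CSP}{CSP}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\F}{\mathbb F}
\newcommand{\D}{\mathbf D}
\newcommand{\G}{\mathbf G}
\renewcommand{\H}{\mathbf H}
\newcommand{\R}{\mathbf R}
\newcommand{\Y}{\mathbf Y}

\title[Reconstruction fails for finitely homogeneous structures]{The failure of reconstruction\\ for finitely homogeneous structures}
\author{Claude}
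\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct two structures, both homogeneous in a finite relational language, which have isomorphic automorphism groups, endomorphism monoids and polymorphism clones, and which are not bi-interpretable. We find a second such pair among the finite-language reducts of a finitely bounded homogeneous structure. Finally, we show that one abstract clone can be shared by $2^{\aleph_0}$ pairwise non-bi-interpretable $\omega$-categorical structures in a fixed finite language. The constraint satisfaction problems of the structures sharing this clone attain every Turing degree, and one of them is NP-complete.
\end{abstract}

\maketitle

\section{Introduction and the Results}

Can a structure be recovered from the way its symmetries compose? For a countable $\omega$-categorical structure $\cA$ it can, provided that the symmetries come with the topology of pointwise convergence. The topological group $\Aut(\cA)$ determines $\cA$ up to bi-interpretability, and conversely~\cite{AZ}. The topological clone $\Pol(\cA)$ of all homomorphisms $\cA^k\to\cA$ determines $\cA$ up to primitive positive bi-interpretability. If the language is finite, it therefore determines the complexity of $\CSP(\cA)$, the problem of deciding whether a given finite structure has a homomorphism to $\cA$~\cite{BP}. The reconstruction problem asks whether the topology can be dispensed with.

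In general it cannot, by an example of Evans and Hewitt~\cite{EH}. Bodirsky, Evans, Kompatscher and Pinsker~\cite{BEKP} extended this example to the endomorphism monoid $\End(\cA)$ and to $\Pol(\cA)$. They also arranged for one of the two structures to have a finite relational language, and left open whether the other can be given one. The survey~\cite{MP} lists this construction as the only known $\omega$-categorical counterexample.

The finite language in~\cite{BEKP} is produced by an encoding of Hrushovski, which does not provide quantifier elimination. So the example does not settle the problem for \emph{finitely homogeneous} structures, that is, countable structures in a finite relational language in which all isomorphisms between finite substructures extend to automorphisms. For these there are many positive results; see~\cite{BM,Mac}. Our main theorem is that reconstruction fails for them as well, even when both structures are required to be finitely homogeneous.

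\begin{thm}\label{thm:hom}
There are finitely homogeneous structures $\cA_0,\cA_1$ such that
\[
\Aut(\cA_0)\cong\Aut(\cA_1),\qquad \End(\cA_0)\cong\End(\cA_1),\qquad \Pol(\cA_0)\cong\Pol(\cA_1),
\]
and such that in none of the three cases is there an isomorphism which is a homeomorphism.
\end{thm}

A structure in a finite relational language is \emph{finitely bounded} if there is an $m$ such that a finite structure embeds into it as soon as all its substructures with at most $m$ elements do. A \emph{reduct} of a structure has the same domain, and relations which are first-order definable in it. The finite-language reducts of finitely bounded homogeneous structures are the subject of the Bodirsky--Pinsker dichotomy conjecture for CSPs (see~\cite{BPP21}). Reconstruction also fails within this class.

\begin{thm}\label{thm:red}
The conclusion of Theorem~\ref{thm:hom} holds for two reducts, in finite relational languages, of one finitely bounded homogeneous structure.
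\end{thm}

In these examples, as in~\cite{EH,BEKP}, the two groups are finite central extensions of the same topological group. One might hope that little is lost with the topology. In particular, Bodirsky, Pinsker and Pongr\'acz~\cite{BPP17} point out that they know of no two $\omega$-categorical structures with isomorphic polymorphism clones and CSPs of different complexity. Our third theorem shows that the abstract clone gives no upper bound on the complexity.

\begin{thm}\label{thm:cont}
There are countable $\omega$-categorical structures $\cC_S$, for $S\subseteq\{1,2,\dots\}$, in a common finite relational language such that:
\begin{enumerate}
\item the groups $\Aut(\cC_S)$ are all isomorphic, as are the monoids $\End(\cC_S)$ and the clones $\Pol(\cC_S)$;
\item each of these three families falls into $2^{\aleph_0}$ classes under topological isomorphism;
\item $\CSP(\cC_\emptyset)$ is NP-complete, and $\CSP(\cC_S)$ is Turing equivalent to $S$.
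\end{enumerate}
\end{thm}

The number in (2) is the largest possible, since there are only $2^{\aleph_0}$ countable structures in finite languages up to isomorphism.

Besides~\cite{BEKP}, the closest earlier work is the refutation of Thomas' conjecture by Carnevale, Feller, Karl and Pinsker~\cite{CFKP}, which builds on an example of Bodirsky, Hubi\v cka and Kone\v cn\'y~\cite{BHK}. We take from~\cite{CFKP} a pair of binary trees with oppositely ordered levels, and our Lemma~\ref{lem:shift} is a one-step form of their Separation Lemma. They also announce finitely homogeneous structures without the small index property, and ones whose automorphism group has an infinite profinite quotient. Our examples have these properties, for which we claim no priority. The properties do not by themselves prevent reconstruction, as the Cherlin--Hrushovski structure shows~\cite{BM}. The use of a central extension of a profinite group which splits only discontinuously follows~\cite{EH,BEKP} and goes back to a group of Witt~\cite{Witt}.

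We add three ingredients: a way of replacing the parity conditions of unbounded length in~\cite{CFKP} by equations of bounded length, an encoding which yields quantifier elimination, and a limit construction for finite covers. All three theorems are proved in ZFC. We do not obtain an example which is itself both homogeneous and finitely bounded; see Section~\ref{sect:open}.

\section{Preliminaries}

We write $\F$ for the two-element field and $\F[X]$ for the vector space with basis $X$. Maps defined on $X$ are extended linearly to $\F[X]$ without change of notation, and $\F[X\times X']$ is identified with $\F[X]\otimes\F[X']$. For $\F$-valued functions, $f\otimes f'$ is the function $(x,x')\mapsto f(x)f'(x')$.

Let $\Sigma$ be a closed permutation group on a countably infinite set $\Omega$ which is \emph{oligomorphic}, i.e., has finitely many orbits on $\Omega^n$ for each $n$. Its closure in $\Omega^\Omega$ is denoted by $\overline\Sigma$. For $m\geq2$, a partial map from $\Omega$ to $\Omega$ is \emph{$m$-locally in $\Sigma$} if on every subset of its domain of size at most $m$ it agrees with some element of $\Sigma$. We call $\Sigma$
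\begin{itemize}
\item \emph{$m$-determined} if every total map which is $m$-locally in $\Sigma$ belongs to $\overline\Sigma$;
\item \emph{$m$-homogeneous} if every finite partial map which is $m$-locally in $\Sigma$ extends to an element of $\Sigma$.
\end{itemize}
The second property implies the first. It holds, for some $m$, for the automorphism group of any finitely homogeneous structure.

Let $P$ be the relation $\{(a,b,c,d): a=b\text{ or }c=d\}$, and let $\cA(\Sigma)$ be the structure on $\Omega$ whose relations are $P$ and the finitely many orbits of $\Sigma$ on $\Omega^m$. If $\Sigma$ is $m$-determined, then $\End(\cA(\Sigma))=\overline\Sigma$ and $\Aut(\cA(\Sigma))=\Sigma$. If $\Sigma$ is $m$-homogeneous, then $\cA(\Sigma)$ is finitely homogeneous.

The relation $P$ reduces our task to monoids and groups, as it does in~\cite{BEKP}.

\begin{lem}\label{lem:clones}
Let $\cA$ and $\cB$ be infinite structures which have $P$ among their relations and only injective endomorphisms. If $\End(\cA)\cong\End(\cB)$, then $\Aut(\cA)\cong\Aut(\cB)$ and $\Pol(\cA)\cong\Pol(\cB)$. If the automorphism groups are not topologically isomorphic, then neither are the monoids or the clones.
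\end{lem}

\begin{proof}
Suppose that $f(a)\neq f(b)$ and $f(c)\neq f(d)$, where the tuples $a,b$ differ in a single coordinate and $c,d$ in a single other coordinate. Then $f$ violates $P$. Hence the polymorphisms are the maps $(x_1,\dots,x_k)\mapsto g(x_i)$ with $g$ an endomorphism. Since $g$ is injective, $g$ and $i$ are unique, and so a monoid isomorphism extends to the clones. The remaining claims follow by restricting isomorphisms to unary operations and to invertible elements.
\end{proof}

\section{The Proof}

\subsection{Overview}
The argument has six steps.
\begin{itemize}
\item[(1)] We give a profinite group $\R$ with a homomorphism to $\F^2$ which lifts to the dihedral group of order eight, but does not lift continuously.
\item[(2)] An oligomorphic group with such a homomorphism has two extensions which are isomorphic, but not topologically isomorphic.
\item[(3)] We describe a finitely bounded homogeneous structure $\cV$ and a system of linear equations of length eight over it, whose solutions have infinitely many independent invariants.
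\item[(4)] These invariants exhibit $\R$ as a factor of an $8$-determined group containing $\Aut(\cV)$. This gives Theorem~\ref{thm:red}.
\item[(5)] That group is in turn a factor of the automorphism group of a finitely homogeneous structure, with no new finite continuous quotients. This gives Theorem~\ref{thm:hom}.
\item[(6)] Varying the right-hand sides of the equations from (3) gives Theorem~\ref{thm:cont}.
\end{itemize}

\subsection{A profinite group}

For $i\in\{0,1\}$ let $\D_i$ be the group on $\F^3$ with multiplication
\[
(\xi,\eta,t)(\xi',\eta',t')=(\xi+\xi',\ \eta+\eta',\ t+t'+i\xi\eta').
\]
So $\D_0$ is elementary abelian and $\D_1$ is dihedral. For $d=(\xi,\eta,t)$ put $\bar d=(\xi,\eta)$.

Let $\nu$ be a homomorphism from a group or monoid $\G$ to $\F^2$. A \emph{lift} of $\nu$ is a homomorphism $\G\to\D_1$ of the form $g\mapsto(\nu(g),\theta(g))$. If $\G$ is a group, then
\[
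\tilde\G:=\{(g,d)\in\G\times\D_1:\nu(g)=\bar d\}
\]
has the central element $z:=(1,(0,0,1))$. The formula $\chi(g,(\nu(g),t))=t+\theta(g)$ matches the lifts of $\nu$ with the homomorphisms $\chi\colon\tilde\G\to\F$ satisfying $\chi(z)=1$. If $\G$ is a topological group and $\nu$ is continuous, then it matches continuous lifts with continuous homomorphisms.

For a matrix $M\in\F^{\omega\times\omega}$ define $\Phi(M)_{ij}:=M_{i,j+1}+M_{i-1,j}$, where entries with a negative index are zero. Let $\R$ be the profinite group on $\F^\omega\times\F^\omega\times\F^{\omega\times\omega}$ with multiplication
\[
(a,b,c)(a',b',c')=(a+a',\ b+b',\ c+c'+\Phi(a\otimes b')),
\]
and let $\nu_\R(a,b,c):=(a_0,b_0)$.

\begin{lem}\label{lem:profinite}
The homomorphism $\nu_\R$ has a lift, but no continuous lift.
\end{lem}

\begin{proof}
Consider the continuous homomorphism
\[
\iota\colon(\F^{\omega\times\omega},+)\to\tilde\R,\qquad \iota(M):=\big((0,0,\Phi(M)),(0,0,M_{00})\big).
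\]
The square of an element of $\tilde\R$ above $(a,b,c)$ is $\iota(a\otimes b)$. So the subgroup $\mathbf N$ generated by all squares is the image under $\iota$ of the matrices of finite rank.

The identity matrix is mapped to $z$ and is a limit of matrices of finite rank. Hence every continuous homomorphism $\tilde\R\to\F$ vanishes at $z$.

On the other hand, $\iota(M)=z$ means that $M_{00}=1$, $M_{0,j+1}=0$ and $M_{i+1,j+1}=M_{ij}$ for all $i,j$. Such a matrix is triangular with ones on the diagonal, and has infinite rank. Thus $z\notin\mathbf N$. As $\tilde\R/\mathbf N$ is a vector space over $\F$, some homomorphism $\tilde\R\to\F$ sends $z$ to $1$.
\end{proof}

\subsection{Turning a lift into an isomorphism}

\begin{prop}\label{prop:lift}
Let $\Sigma$ be an $m$-determined group on $\Omega$. Let $\nu\colon\overline\Sigma\to\F^2$ be a homomorphism and $\lambda\colon\Omega\to\F^2$ a map such that $\lambda(gx)=\lambda(x)+\nu(g)$ for all $g\in\overline\Sigma$ and $x\in\Omega$. Suppose that $\nu$ has a lift, and that $\nu|_\Sigma$ has no continuous lift. For $i\in\{0,1\}$ let
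\[
\Sigma_i:=\{(g,d)\in\Sigma\times\D_i:\nu(g)=\bar d\}
\]
act on the disjoint union $\Omega\cup\F^3$, by $g$ on $\Omega$ and by left multiplication with $d$ on $\D_i$. Then:
\begin{enumerate}
\item $\Sigma_0$ and $\Sigma_1$ are $m$-determined, and they are $m$-homogeneous if $\Sigma$ is;
\item the monoids $\overline{\Sigma_0}$ and $\overline{\Sigma_1}$ are isomorphic;
\item $\Sigma_0$ and $\Sigma_1$ are not topologically isomorphic.
\end{enumerate}
\end{prop}

\begin{proof}
Any single value of $g$ determines $\nu(g)$. It follows that $\Sigma_i$ is closed and that $\overline{\Sigma_i}$ consists of all $(g,d)\in\overline\Sigma\times\D_i$ with $\nu(g)=\bar d$. Since $\Sigma_i$ induces $\Sigma$ on the cofinite set $\Omega$, it is oligomorphic.

(1) Let $f$ be $m$-locally in $\Sigma_i$. Assume either that $f$ is total, or that $f$ is finite and $\Sigma$ is $m$-homogeneous. On $\Omega$ the map $f$ agrees with some $g$ in $\overline\Sigma$ or in $\Sigma$, respectively. Looking at pairs, we see that on $\F^3$ it agrees with multiplication by a single $d$. If the domain of $f$ meets both parts, then a pair with one point in each part shows that $\nu(g)=\bar d$, and $(g,d)$ extends $f$. If the domain misses $\F^3$, we choose $d$ with $\bar d=\nu(g)$. If it misses $\Omega$, then an element of $\Sigma_i$ which agrees with $f$ at one point extends $f$.

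(2) Let $g\mapsto(\nu(g),\theta(g))$ be a lift of $\nu$. Then $\theta(gg')=\theta(g)+\theta(g')+\xi\eta'$, where $\nu(g)=(\xi,\eta)$ and $\nu(g')=(\xi',\eta')$. Hence $(g,(\xi,\eta,t))\mapsto(g,(\xi,\eta,t+\theta(g)))$ is an isomorphism from $\overline{\Sigma_1}$ to $\overline{\Sigma_0}$.

(3) For a topological group $\G$, let $Z^\circ(\G)$ be the set of central elements at which all continuous homomorphisms $\G\to\F$ vanish. The centre of an oligomorphic group is finite, since the graph of a central element is a union of orbits of pairs. The topological group $\Sigma_0$ is $\Sigma\times\F$, so $|Z^\circ(\Sigma_0)|=|Z^\circ(\Sigma)|$.

By assumption, every continuous homomorphism from $\Sigma_1=\tilde\Sigma$ to $\F$ vanishes at $z$, and hence comes from a continuous homomorphism on $\Sigma$. If $g\in Z^\circ(\Sigma)$, then $\nu(g)=0$. So both elements of $\Sigma_1$ above $g$ are central, and they belong to $Z^\circ(\Sigma_1)$. Thus $|Z^\circ(\Sigma_1)|\geq2|Z^\circ(\Sigma)|$.
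\end{proof}

\subsection{Two trees and a pointer}\label{sect:trees}

Let $L$ be the ordered set of non-negative rationals. Following~\cite{CFKP}, we order $L^2$ in two ways: $<_1$ is the lexicographic order, and $<_2$ is the lexicographic order with the second coordinate reversed. Let $T$ be the set of finite subsets of $L^2$, which we call \emph{words}. For distinct $x,x'\in T$, let $\delta_i(x,x')$ be the $<_i$-least element of their symmetric difference. Put
\[
V:=\{o\}\cup\{(p,x,y):p\in L\setminus\{0\},\ x,y\in T\}.
\]
We call $p$ the \emph{pointer} of $(p,x,y)$. The extra point $o$ has pointer $0$, and every expression $(0,x,y)$ stands for $o$.

Define partial functions $\ell_0,\dots,\ell_4$ from $V^2$ to $L$ as follows. The value $\ell_0(v,v')$ is the pointer of $v$. For $v=(p,x,y)$ and $v'=(p',x',y')$ other than $o$, the pair $(\ell_1,\ell_2)$ takes the value $\delta_1(x,x')$ if $x\neq x'$, and $(\ell_3,\ell_4)$ takes the value $\delta_2(y,y')$ if $y\neq y'$.

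\begin{nota}
Let $\cV$ be the structure on $V$ with the relations $\ell_i(v,v')\leq\ell_j(w,w')$ and $\ell_i(v,v')=0$, each of which requires its terms to be defined. Let $\Lambda:=\Aut(\cV)$.
\end{nota}

The next lemma is proved as for the structure without pointers in~\cite[Section~4]{CFKP}.

\begin{lem}\label{lem:V}
The structure $\cV$ is homogeneous and finitely bounded. Every $n$-element substructure is isomorphic to one which involves only integers up to $5n^2$ and words with at most $n$ elements.
\end{lem}

\begin{proof}
An isomorphism $f$ between finite substructures induces an order isomorphism between the sets of values of the $\ell_i$ which respects $0$. This extends to an automorphism of $(L,<)$, and every automorphism of $(L,<)$ induces one of $\cV$. So we may assume that $f$ preserves the values of the $\ell_i$. Then $f$ preserves pointers, and it acts on first and second words by finite partial maps $g_1,g_2$ preserving $\delta_1,\delta_2$, respectively.

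Let $X$ be the union of all words involved. The subsets of $X$ are the leaves of a complete binary tree with levels $(X,<_i)$, and $g_i$ extends to an automorphism of this tree. Applying it to $x\cap X$ and leaving $x\setminus X$ unchanged extends $g_i$ to a $\delta_i$-preserving permutation of $T$. Now $(p,x,y)\mapsto(p,g_1x,g_2y)$ is an automorphism extending $f$.

Next take an $n$-element structure all of whose substructures with at most six elements embed into $\cV$. Three terms $\ell_i(v,v')$ involve at most six elements. So the relations totally preorder the defined terms, and we can give these terms integer values up to $5n^2$ in accordance with all relations. This prescribes the pointers and the values of $\delta_1,\delta_2$.

To find the first words, let $d$ be the $<_1$-least prescribed value of $\delta_1$. Triples show that the elements with non-zero pointer fall into two classes, such that $d$ is prescribed exactly between elements of different classes. Find words for both classes recursively, using the empty word when no value is prescribed, and add $d$ to the words of one class. The second words are found in the same way. Pairs show that the resulting map is injective, so it is an embedding with the stated bounds.
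\end{proof}

In particular, $\overline\Lambda$ is the monoid of self-embeddings of $\cV$. A \emph{square} is a quintuple
\[
e=\big((p,x,y),\ (p,x',y),\ (p,x,y'),\ (p,x',y'),\ (q,x,y)\big)
\]
with $p>q$ and $\delta_1(x,x')=\delta_2(y,y')=(p,q)$. Let $\sigma e\in\F[V]$ be the sum of its first four entries, and $\tau e$ its last entry. The set $E$ of squares has a quantifier-free definition in $\cV$. So $\overline\Lambda$ acts on $E$, and this action commutes with $\sigma$ and $\tau$.

For $n\geq0$ let $f_n(p,x,y)\in\F$ be the parity of the number of sequences $p=s_0>s_1>\dots>s_n=0$ all of whose \emph{steps} $(s_{i-1},s_i)$ belong to $x\cap y$. Thus $f_0$ is the indicator function of $o$. At any point of $V$, only finitely many $f_n$ are non-zero.

\begin{lem}\label{lem:shift}
For every square $e$ we have $f_0(\sigma e)=0$, and $f_{n+1}(\sigma e)=f_n(\tau e)$ for all $n\geq0$.
\end{lem}

\begin{proof}
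The first claim holds because $p>0$. For the second, a sequence $p=s_0>\dots>s_{n+1}=0$ with set of steps $X$ contributes
\[
([X\subseteq x]+[X\subseteq x'])\cdot([X\subseteq y]+[X\subseteq y'])
\]
to $f_{n+1}(\sigma e)$, where brackets denote truth values. All steps but the first precede $(p,q)$ in both orders. So $x$ and $x'$ agree on them, and so do $y$ and $y'$. If $s_1\neq q$, then the first step also precedes $(p,q)$ in one of the orders, and the corresponding factor vanishes. If $s_1=q$, then the first step lies in exactly one of $x,x'$ and in exactly one of $y,y'$. In this case the contribution is $1$ if and only if the remaining steps lie in $x\cap y$.
\end{proof}

A \emph{tower} is a sequence $(v_n)_{n\geq0}$ in $\F[V]$ with $v_0=o$ such that for every $n\geq1$ there is an $e_n\in\F[E]$ with $\sigma e_n=v_n$ and $\tau e_n=v_{n-1}$. Elements of $\overline\Lambda$ map towers to towers. By Lemma~\ref{lem:shift} and induction, every tower satisfies
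\begin{equation}\label{eq:dual}
f_m(v_n)=[m=n].
\end{equation}
An example is the \emph{standard tower}. Put $X_n:=\{(i,i-1):1\leq i\leq n\}$ and
\[
v_n:=\sum_{x,y\subseteq X_n}(n,x,y).
\]
Here $e_n$ is the sum of the squares with $(p,q)=(n,n-1)$, $x,y\subseteq X_{n-1}$, $x'=x\cup\{(p,q)\}$ and $y'=y\cup\{(p,q)\}$.

We now write down equations which trade a step down in one tower for a step up in another.

\begin{nota}
For $(e,e')\in E^2$ let
\[
\partial(e,e'):=\sigma e\otimes\tau e'+\tau e\otimes\sigma e',
\]
a sum of eight elements of $V^2$. Let $K$ be the space of all $\varphi\colon V^2\to\F$ with $\varphi\circ\partial=0$. Put $h_n:=\sum_{i+j=n}f_i\otimes f_j$.
\end{nota}

Note that $K$ is closed under composition with $\overline\Lambda$ in each of the two arguments separately. Moreover $h_n(v,o)=f_n(v)$, and at any point of $V^2$ only finitely many $h_n$ are non-zero.

\begin{lem}\label{lem:deg}\
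\begin{enumerate}
\item For $\varphi\in K$, the value $\deg_n\varphi:=\varphi(v_n\otimes o)$ is the same for all towers, and equals $\varphi(o\otimes v_n)$.
\item We have $\deg_n(\varphi\circ g)=\deg_n\varphi$ for all $g\in\overline\Lambda$, acting componentwise.
\item We have $h_m\in K$ and $\deg_nh_m=[m=n]$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $(v_n)$ and $(v_n')$ be towers. Evaluating $\varphi\circ\partial$ at $e_{i+1}\otimes e'_{j+1}$ gives $\varphi(v_{i+1}\otimes v'_j)=\varphi(v_i\otimes v'_{j+1})$. Hence $\varphi(v_n\otimes o)=\varphi(o\otimes v'_n)$, which proves (1) and therefore (2). By Lemma~\ref{lem:shift}, both $h_m(\sigma e\otimes\tau e')$ and $h_m(\tau e\otimes\sigma e')$ equal $\sum_{i+j=m-1}f_i(\tau e)f_j(\tau e')$. So $h_m\in K$, and its degrees are given by~\eqref{eq:dual}.
\end{proof}

\subsection{The profinite group as a factor of an oligomorphic group}

Let $\H$ be the group on $\F^7$ in which the product of $s$ and $s'$ is $s+s'$ with $s_1s_3'+s_2s_4'$ added to the fifth coordinate. Put $\Omega:=V^4\times\H$, and let $\Lambda$ act on $\Omega$ componentwise on $V^4$ and trivially on $\H$.

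Let $\cV^*$ be the structure on $\Omega$ whose relations name the $\H$-coordinate, and apply equality and the relations of $\cV$ to all choices of $V$-coordinates. By passing from a finite set of tuples to the set of their coordinates, we see that $\cV^*$ is homogeneous and finitely bounded with automorphism group $\Lambda$. This remains true if we add finitely many points, each named by a unary relation.

\begin{prop}\label{prop:Gamma}
There are an $8$-determined group $\Gamma\geq\Lambda$ on $\Omega$, a homomorphism $\mu\colon\overline\Gamma\to\R$ and a map $\lambda\colon\Omega\to\F^2$ such that:
\begin{itemize}
\item $\lambda(\gamma x)=\lambda(x)+\nu_\R(\mu(\gamma))$ for all $\gamma\in\overline\Gamma$ and $x\in\Omega$;
\item there is a continuous homomorphism $\kappa\colon\R\to\Gamma$ such that $\mu\circ\kappa$ is the identity.
\end{itemize}
\end{prop}

\begin{proof}
Write the elements of $V^4$ as $(u,w)$ with $u,w\in V^2$. Let $\Y$ consist of the functions $F\colon V^4\to\H$ of the form
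\[
F(u,w)=\big(A_1(u),\ A_2(u),\ B_1(w),\ B_2(w),\ C(u,w),\ A_1(o,o),\ B_2(o,o)\big),
\]
where $A_1,A_2,B_1,B_2$ and all the functions $C(u,\cdot)$ and $C(\cdot,w)$ belong to $K$, and where for all $e\in E$
\begin{equation}\label{eq:link}
A_2(o,o)=0,\qquad A_2(\sigma e\otimes o)=A_1(\tau e\otimes o),\qquad B_2(\sigma e\otimes o)=B_1(\tau e\otimes o).
\end{equation}
In a pointwise product $FF'$ the functions $A_i$ and $B_i$ are added, and the fifth component is $C+C'+A_1\otimes B_1'+A_2\otimes B_2'$. So $\Y$ is a subgroup of $\H^{V^4}$. It is defined by equations each of which involves at most eight points of $V^4$, and $\overline\Lambda$ maps these equations to equations of the same kind.

For $F\in\Y$ and $g\in\overline\Lambda$ let $[F,g]$ be the map $(j,s)\mapsto(gj,F(j)s)$ on $\Omega$. Then
\[
[F,g][F',g']=[(F\circ g')F',\,gg'].
\]
Let $\Gamma$ be the group of all $[F,g]$ with $g\in\Lambda$. It contains $\Lambda$, so it is oligomorphic.

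Suppose that $f\colon\Omega\to\Omega$ is $8$-locally in $\Gamma$. Pairs show that $f(j,s)=(gj,F(j)s)$ for some $g\colon V\to V$ and $F\colon V^4\to\H$. Quadruples show that $g\in\overline\Lambda$, and sets of at most eight points show that $F\in\Y$. Conversely, each such $[F,g]$ lies in $\overline\Gamma$, and it lies in $\Gamma$ if it is bijective. So $\Gamma$ is closed and $8$-determined, and $\overline\Gamma$ consists of all $[F,g]$.

Define $\mu([F,g]):=(a,b,c)$, where
\[
a_i:=\deg_iA_1,\qquad b_j:=\deg_jB_2,\qquad c_{ij}:=C(v_i\otimes o,\ v_j\otimes o).
\]
By Lemma~\ref{lem:deg}, applied to each argument of $C$ in turn, these values do not depend on the tower. So they do not change when $F$ is replaced by $F\circ g'$. From~\eqref{eq:link} we get $\deg_iA_2=a_{i-1}$, with $a_{-1}=0$, and $\deg_jB_1=b_{j+1}$. The term $A_1\otimes B_1'+A_2\otimes B_2'$ of a product therefore contributes
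\[
a_ib'_{j+1}+a_{i-1}b_j'=\Phi(a\otimes b')_{ij}
\]
to the third component. Thus $\mu$ is a homomorphism. Since $a_0=A_1(o,o)$ and $b_0=B_2(o,o)$, the map $\lambda(j,s):=(s_6,s_7)$ is as required.

Finally, let $\kappa(a,b,c):=[F,\mathrm{id}]$, where $F$ is given by
\begin{gather*}
A_1=\sum_ia_ih_i,\qquad A_2=\sum_ia_{i-1}h_i,\qquad B_1=\sum_jb_{j+1}h_j,\qquad B_2=\sum_jb_jh_j,\\
C=\sum_{i,j}c_{ij}\,h_i\otimes h_j.
\end{gather*}
Each value of $F$ depends on finitely many coordinates of $(a,b,c)$, so $\kappa$ is continuous. Lemmas~\ref{lem:shift} and~\ref{lem:deg} show that $F\in\Y$ and that $\mu\circ\kappa$ is the identity. The map $\kappa$ is a homomorphism because, for these functions,
\[
A_1\otimes B_1'+A_2\otimes B_2'=\sum_{i,j}\Phi(a\otimes b')_{ij}\,h_i\otimes h_j.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:red}]
Put $\nu_\Gamma:=\nu_\R\circ\mu$. By Lemma~\ref{lem:profinite} it has a lift. Its restriction to $\Gamma$ has no continuous lift, since composing one with $\kappa$ would give a continuous lift of $\nu_\R$. Proposition~\ref{prop:lift} now yields $8$-determined groups $\Gamma_0,\Gamma_1$ on $\Omega\cup\F^3$. By Lemma~\ref{lem:clones}, the structures $\cA(\Gamma_0)$ and $\cA(\Gamma_1)$ satisfy the conclusion of Theorem~\ref{thm:hom}. Both groups contain $\Lambda$, acting trivially on $\F^3$. So both structures are reducts of $\cV^*$ with eight named points added.
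\end{proof}

\subsection{Encoding into a finitely homogeneous structure}

The following proposition takes the place of Hrushovski's encoding in~\cite{BEKP}. The idea is that every pair of points carries a description of the other points, and that a finite set is read only through its pairs of highest priority. In an amalgam the new pairs receive the highest priority, so that old descriptions never have to be extended to new sets.

\begin{prop}\label{prop:encode}
Let $\Gamma$ be a closed permutation group on $\Omega$ which contains the automorphism group of a finitely homogeneous structure $\cM$. Then there are a finitely homogeneous structure $\cB$, with automorphism group $\Sigma$, and a surjection $\pi\colon B\to\Omega$ such that:
\begin{enumerate}
\item the rule $\pi\circ g=\rho(g)\circ\pi$ defines a continuous homomorphism $\rho\colon\overline\Sigma\to\overline\Gamma$, and $\rho[\Sigma]=\Gamma$;
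\item for every open normal subgroup $\mathbf N$ of $\Sigma$ there is an open subgroup $\mathbf U$ of $\Gamma$ such that $\mathbf N$ contains all $g\in\Sigma$ with $\rho(g)\in\mathbf U$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that equality is one of the relations of $\cM$. The language of $\cB$ has a $4$-ary symbol $\preceq$, read as a binary relation on pairs, and a $(k+2)$-ary symbol $R^*$ for each $k$-ary relation $R$ of $\cM$.

A \emph{marked structure} is a finite structure $A$ in this language, together with a map $\pi\colon A\to\Omega$, such that $\preceq$ is a total preorder on $A^2$ and the following holds. For every non-empty $X\subseteq A$ and every $\preceq$-greatest element $(u,v)$ of $X^2$ there is a $\gamma\in\Gamma$ such that
\begin{equation}\label{eq:marked}
R^*(u,v,\bar x)\iff R(\gamma\pi\bar x)\qquad\text{for all $R$ and all tuples $\bar x$ in $X$.}
\end{equation}
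Substructures of marked structures are marked. If $(A,\pi)$ is marked, then so is $(A,\gamma\pi)$ for $\gamma\in\Gamma$.

Conversely, any two markings $\pi,\pi'$ of the same structure $A$ differ by an element of $\Gamma$. Indeed, \eqref{eq:marked} for $X=A$ gives $\gamma,\gamma'\in\Gamma$ such that $\gamma\pi(a)\mapsto\gamma'\pi'(a)$ is a well-defined partial isomorphism of $\cM$, and this extends to an element of $\Gamma$.

We next amalgamate marked structures $A_1,A_2$ which agree on $A_1\cap A_2$. Let $\pi$ be the union of the two markings, and call a pair in $A_1\cup A_2$ \emph{new} if it lies outside $A_1^2\cup A_2^2$. Extend the two preorders to a total preorder on $A_1^2\cup A_2^2$ inducing both of them, and put all new pairs into one class strictly above it. For a new pair $(u,v)$ let $R^*(u,v,\bar x)$ hold if and only if $R(\pi\bar x)$ does. On all remaining tuples which lie in neither $A_1$ nor $A_2$ let $R^*$ be false. A set $X$ is either contained in $A_1$ or $A_2$, or its greatest pairs are new, in which case \eqref{eq:marked} holds with $\gamma$ the identity. So the result is marked.

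Regard $\pi$ as a family of unary relations indexed by $\Omega$. The marked structures then form an amalgamation class with countably many isomorphism types. Let $(\cB,\pi)$ be its Fra\"iss\'e limit. The map $\pi$ is surjective, since every element of $\Omega$ marks some one-element structure.

For $\gamma\in\Gamma$, the structure $(\cB,\gamma\pi)$ is homogeneous and has the same finite substructures as $(\cB,\pi)$. Back-and-forth between the two shows that every finite partial isomorphism $f$ of $\cB$ satisfying $\pi f=\gamma\pi$ on its domain extends to an automorphism $g$ of $\cB$ with $\pi g=\gamma\pi$. As markings are unique up to $\Gamma$, every finite partial isomorphism $f$ admits such a $\gamma$. Hence $\cB$ is homogeneous.

(1) For $g\in\overline\Sigma$, the map $\pi g$ agrees on each finite set with $\gamma\pi$ for some $\gamma\in\Gamma$. So $\rho(g)$ is well-defined and lies in $\overline\Gamma$, and $\rho$ is clearly a continuous homomorphism. It maps $\Sigma$ into $\Gamma$ because $\Gamma$ is closed. It maps $\Sigma$ onto $\Gamma$ by the previous paragraph, applied to the empty map.

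(2) Choose a finite $A\subseteq B$ whose pointwise stabilizer $\Sigma_{(A)}$ lies in $\mathbf N$, and let $\mathbf U$ be the pointwise stabilizer of $\pi[A]$ in $\Gamma$. Let $g\in\Sigma$ with $\rho(g)\in\mathbf U$, so that $\pi g=\pi$ on $A$.

Amalgamate $A\cup g[A]$ with a disjoint copy $A'$ of the marked structure $A$ as above, placing the pairs of $A'$ above those of $A\cup g[A]$. By the extension property of the limit we may assume that $A'\subseteq B$. The relations $R^*$ at a new pair depend only on $\pi$. So the map which is $g$ on $A$ and the identity on $A'$ is a partial isomorphism, and it extends to some $h\in\Sigma_{(A')}$. Since $\Sigma_{(A')}$ is conjugate to $\Sigma_{(A)}$, we have $h\in\mathbf N$. Also $h^{-1}g\in\Sigma_{(A)}$, and therefore $g\in\mathbf N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hom}]
Apply Proposition~\ref{prop:encode} to the group $\Gamma$ of Proposition~\ref{prop:Gamma} and to $\cM=\cV^*$. The resulting group $\Sigma$ is $m$-homogeneous for some $m$. The homomorphism $\nu:=\nu_\Gamma\circ\rho$ has a lift because $\nu_\Gamma$ has one.

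A continuous lift of $\nu|_\Sigma$ would have an open kernel. By Proposition~\ref{prop:encode} it would factor through $\rho$, and give a lift of $\nu_\Gamma|_\Gamma$ with open kernel. We saw in the proof of Theorem~\ref{thm:red} that there is none.

Hence Proposition~\ref{prop:lift} applies to $\Sigma$, $\nu$ and $\lambda\circ\pi$. The structures $\cA_i:=\cA(\Sigma_i)$ are finitely homogeneous, and Lemma~\ref{lem:clones} completes the proof.
\end{proof}

\subsection{Continuum many structures with the same clone}

The structures $\cC_S$ will be finite covers of $\cV$ which differ only in one parity relation. For finite $S$ there will be a continuous isomorphism from $\End(\cC_\emptyset)$ to $\End(\cC_S)$, and for infinite $S$ we take a limit of these along an ultrafilter. Ultrafilters are also the source of the discontinuous homomorphisms in the Cherlin--Hrushovski example and in~\cite{BPP21}.

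In this subsection $c,c'$ range over $E^2$, $u,w$ over $V^2$, and $v,v'$ over $V$. We write $V^2_o$ for the set of pairs having $o$ as an entry, and $(v_n)$, $(e_n)$ refer to the standard tower. For $S\subseteq\{1,2,\dots\}$ define
\[
\beta_n(c):=(f_n\otimes f_0)(\partial c),\qquad \beta_S(c):=\sum_{n\in S}\beta_n(c),\qquad b(c,v):=\sum_n\beta_n(c)f_n(v).
\]
For fixed arguments, these sums have finitely many non-zero terms. Consider the following equations over $\F$ in the unknowns $\psi_1(u,w)$, $\psi_2(c,w)$ and $\psi_3(u)$:
\begin{itemize}
\item[(i)] $\psi_1(u,\partial c')=0$ and $\psi_2(c,\partial c')=0$;
\item[(ii)] $\psi_2(c,(o,v))=0$; and, for $u\in V_o^2$, $\psi_1(u,w)=0$ and $\psi_3(u)=0$;
\item[(iii)] $\psi_1(\partial c,(v,o))+\psi_2(c,(v,o))=b(c,v)$;
\item[(iv)] $\psi_3(\partial c)=\beta_S(c)$.
\end{itemize}
The unknowns are indexed by the disjoint union $J$ of $J_1=V^4$, $J_2=E^2\times V^2\subseteq V^{12}$ and $J_3=V^2$. There are finitely many families of equations. Each consists of equations $\psi(j_1)+\dots+\psi(j_k)=r(\bar\jmath)$, where $\bar\jmath=(j_1,\dots,j_k)$ ranges over a subset of $J^k$ preserved by $\overline\Lambda$. In (iii) and (iv) the tuple $\bar\jmath$ determines the parameters of the equation, so that $r$ is indeed a function of $\bar\jmath$. For $g\in\overline\Lambda$, the \emph{$g$-twisted system} arises by replacing each right-hand side $r(\bar\jmath)$ with $r(g\bar\jmath)+r(\bar\jmath)$.

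\begin{nota}
Let $\cC_S$ be the structure on $V\cup(J\times\F)$ with the following relations:
\begin{itemize}
\item $P$, $\neq$, and the orbits of $\Lambda$ on $V^4$;
\item the sets $J_i\times\F$ and the graphs of their coordinate projections to $V$;
\item the graph of $(j,t)\mapsto(j,t+1)$;
\item for each family of equations, the set of all $((j_1,t_1),\dots,(j_k,t_k))$ such that $\bar\jmath$ belongs to the family and $t_1+\dots+t_k=r(\bar\jmath)$.
\end{itemize}
\end{nota}

\begin{lem}\label{lem:cover}
The endomorphisms of $\cC_S$ are the maps $(g,\psi)$ given by $v\mapsto gv$ and $(j,t)\mapsto(gj,t+\psi(j))$, where $g\in\overline\Lambda$ and $\psi$ solves the $g$-twisted system. Every element of $\Lambda$ extends to an automorphism of $\cC_S$, and $\cC_S$ is $\omega$-categorical.
\end{lem}

\begin{proof}
The first three kinds of relations are preserved exactly by the maps $(g,\psi)$ with $g\in\overline\Lambda$ and $\psi\colon J\to\F$ arbitrary. Such a map preserves the last kind if and only if $\psi$ solves the $g$-twisted system. If moreover $g\in\Lambda$, then it is bijective and preserves the complements of the relations, so it is an automorphism.

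Let $g\in\Lambda$. Define $k_n\in K$ and $\chi_n\colon V^2\to\F$ by
\[
k_n(v,v'):=h_n(gv,v')+h_n(v,v'),\qquad \chi_n:=k_n+(f_n\circ g+f_n)\otimes f_0.
\]
Then $k_n(o,v)=0$ and $k_n(v,o)=f_n(gv)+f_n(v)$. So $\chi_n$ vanishes on $V_o^2$, and $\chi_n(\partial c)=\beta_n(gc)+\beta_n(c)$. Consider the pointwise finite sums
\[
\psi_1(u,w):=\sum_n\chi_n(u)h_n(w),\qquad \psi_2(c,w):=\sum_n\beta_n(gc)k_n(w),\qquad \psi_3:=\sum_{n\in S}\chi_n.
\]
They satisfy (i), (ii) and the twisted form of (iv). The left-hand side of (iii) equals
\[
\sum_n(\beta_n(gc)+\beta_n(c))f_n(v)+\sum_n\beta_n(gc)(f_n(gv)+f_n(v))=b(gc,gv)+b(c,v),
\]
as required. Thus $g$ extends to an automorphism.

Every element of $\cC_S$ lies over a tuple of at most twelve elements of $V$, and only finitely many elements lie over each tuple. Since $\Lambda$ is oligomorphic, it follows that $\Aut(\cC_S)$ is oligomorphic.
\end{proof}

\begin{lem}\label{lem:ultra}
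For every $S$, the monoids $\End(\cC_\emptyset)$ and $\End(\cC_S)$ are isomorphic.
\end{lem}

\begin{proof}
Let $g\in\overline\Lambda$, and let $\psi_1,\psi_2$ satisfy those equations of the $g$-twisted system which concern them. These equations do not depend on $S$. By (i) we may define $d_n(u):=\deg_n\psi_1(u,\cdot)$, and by (ii) this function vanishes on $V_o^2$. By (i), (ii) and Lemma~\ref{lem:deg},
\[
\psi_2(c,v_n\otimes o)=\psi_2(c,o\otimes v_n)=0.
\]
Now evaluate the twisted form of (iii) at $v_n$, and apply~\eqref{eq:dual} to the towers $(v_n)$ and $(gv_n)$. We obtain
\begin{equation}\label{eq:dn}
d_n(\partial c)=\beta_n(gc)+\beta_n(c).
\end{equation}
Fix a non-principal ultrafilter $\mathcal U$ on $\omega$, and put
\[
\Theta(\psi_1)(u):=\lim_{m\to\mathcal U}\ \sum_{n\in S,\ n\leq m}d_n(u).
\]
This function vanishes on $V_o^2$. For fixed $c$, the right-hand side of~\eqref{eq:dn} is zero for large $n$, so $\Theta(\psi_1)(\partial c)=\beta_S(gc)+\beta_S(c)$. Therefore
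\[
(g,\psi_1,\psi_2,\psi_3)\mapsto(g,\psi_1,\psi_2,\psi_3+\Theta(\psi_1))
\]
maps $\End(\cC_\emptyset)$ to $\End(\cC_S)$, and the same formula defines its inverse.

In both monoids we have $(g,\psi)(g',\psi')=(gg',\psi\circ g'+\psi')$. The map $\Theta$ is linear, and $\Theta(\psi_1\circ g')=\Theta(\psi_1)\circ g'$ by Lemma~\ref{lem:deg}~(2). So our bijection is an isomorphism.
\end{proof}

\begin{lem}\label{lem:instances}
There is a computable sequence $(\cI_n)_{n\geq1}$ of finite structures such that, for all $S$, the structure $\cI_n$ has a homomorphism to $\cC_S$ if and only if $n\notin S$.
\end{lem}

\begin{proof}
Let $\zeta_n:=\sum_{i=1}^ne_i\otimes e_{n+1-i}\in\F[E^2]$. The sum $\partial\zeta_n$ telescopes to $v_n\otimes o+o\otimes v_n$. By~\eqref{eq:dual}, it follows that $\beta_S(g\zeta_n)=[n\in S]$ for all $g\in\Lambda$.

Let $W\subseteq V$ be the set of entries of the squares occurring in $e_1,\dots,e_n$, and regard $W^2$ as a subset of $J_3$. Let $\cI_n$ be the substructure of $\cC_\emptyset$ on $W\cup(W^2\times\F)$, except that in the relation for (iv) we keep only the tuples belonging to those $c$ which occur in $\zeta_n$.

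Let $c=(e,e')$ occur in $\zeta_n$. Then $\beta_m(c)=f_m(\sigma e)f_0(\tau e')$ can be non-zero only if $e'$ occurs in $e_1$, and hence $e$ in $e_n$. The only sequence from $n$ to $0$ with steps in $X_n$ has $n$ steps, so $\beta_m(c)=0$ for $m\neq n$. Consequently, if $n\notin S$, then the inclusion map is a homomorphism from $\cI_n$ to $\cC_S$.

Conversely, a homomorphism from $\cI_n$ to $\cC_S$ agrees on $W$ with some $g\in\Lambda$, and it has the form $(u,t)\mapsto(gu,t+\psi(u))$ on $W^2\times\F$. Here $\psi$ vanishes on $W^2\cap V_o^2$, and $\psi(\partial c)=\beta_S(gc)$ for all $c$ occurring in $\zeta_n$. Summing over these $c$ gives $0=\psi(\partial\zeta_n)=[n\in S]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cont}]
Item (1) follows from Lemmas~\ref{lem:cover}, \ref{lem:ultra} and~\ref{lem:clones}.

(2) By Lemma~\ref{lem:instances}, the structures $\cC_S$ are pairwise non-isomorphic. Countable $\omega$-categorical structures with topologically isomorphic automorphism groups are interpretable in one another~\cite{AZ}. A countable structure in a finite language interprets only countably many structures in that language, up to isomorphism. So each class of the groups $\Aut(\cC_S)$ under topological isomorphism contains only countably many of them. By Lemma~\ref{lem:clones}, the same holds for the monoids and the clones.

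(3) By Lemma~\ref{lem:instances}, the set $S$ is computable from $\CSP(\cC_S)$. For the converse, suppose that an $N$-element structure has a homomorphism to $\cC_S$. Its image lies over at most $12N$ elements of $V$. By Lemmas~\ref{lem:V} and~\ref{lem:cover}, we can compose it with an automorphism so that these elements have descriptions of size polynomial in $N$.

The value $f_n(p,x,y)$ is zero for $n>|x|$. Otherwise it is found in polynomial time by counting the paths of length $n$ from $p$ to $0$ in an acyclic digraph with at most $|x|$ edges. Thus a homomorphism can be guessed and verified in polynomial time, given an initial segment of $S$ of polynomial length. Hence $\CSP(\cC_S)$ is computable from $S$, and $\CSP(\cC_\emptyset)$ is in NP.

To reduce graph $3$-colourability to $\CSP(\cC_\emptyset)$, take three variables $a_1,a_2,a_3$. For each vertex $x$ take a further variable $y_x$ and impose $P(x,a_1,x,y_x)$ and $P(y_x,a_2,y_x,a_3)$. For each edge $xx'$ impose $x\neq x'$. These constraints are satisfiable if and only if the graph is $3$-colourable.
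\end{proof}

\section{Open Problems}\label{sect:open}

Theorems~\ref{thm:hom} and~\ref{thm:red} have a natural common strengthening, which we were unable to prove.

\begin{quest}
Are there two finitely bounded homogeneous structures whose automorphism groups are isomorphic, but not topologically isomorphic?
\end{quest}

Our encoding does not give this. Condition~\eqref{eq:marked} concerns sets of arbitrary size, and we see no way to enforce it by finitely many forbidden substructures.

The proof of Lemma~\ref{lem:ultra} uses that the fibres over $\cV$ are finite, and this is lost if Proposition~\ref{prop:encode} is applied to each $\cC_S$ separately. So the following also remains open.

\begin{quest}
Can uncountably many finitely homogeneous structures, no two of them bi-interpretable, have isomorphic automorphism groups?
\end{quest}

Finally, all clones in this paper are essentially unary, and none of the associated CSPs is easier than $3$-colourability.

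\begin{quest}
Can an $\omega$-categorical structure whose CSP is solvable in polynomial time share its abstract polymorphism clone with one whose CSP is undecidable?
\end{quest}

\end{document}
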